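\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cd}{\mathfrak{C}}
\newcommand{\Td}{\mathfrak{T}}
\newcommand{\Ad}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Edgeworth expansions under sharp conditions]{Edgeworth expansions of every order for stationary processes under sharp moment and dependence conditions}
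\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Bernoulli shift with $p\ge3$ moments, $p$ real, whose functional dependence coefficients satisfy $\sum_k|k|^{p/2-1}\theta_{k,p}<\infty$. We show that the error of the Edgeworth expansion with $\lfloor p\rfloor$ cumulants is comparable to the Berry-Esseen characteristic of Jirak, Wu and Zhao, up to $o(n^{1-p/2})$. Moments and rate are those of the independent case, and the weight $|k|^{p/2-1}$ cannot be replaced by any weight of smaller order. We also control the characteristic itself. It is negligible if one explicit random variable satisfies Cram\'er's condition. For $p=3$, the expansion is valid if and only if the characteristic function of the unnormalized sum tends to zero at every nonzero point.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be centered and strictly stationary, and put $S_n=X_1+\dots+X_n$. For independent summands, Edgeworth expansions $\Psi_n$ are well understood. Given $p\ge3$ moments and Cram\'er's condition,
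\begin{equation}\label{eq:goal}
\sup_{x\in\R}\big|\P(S_n\le x\sqrt n)-\Psi_n(x)\big|=o\big(n^{1-p/2}\big),
\end{equation}
and for $p=3$ it is necessary and sufficient that $X_0$ is non-lattice, see \cite{esseen,feller,petrov}.

The known results for dependent summands need more. G\"otze and Hipp \cite{gh83} obtain \eqref{eq:goal} for integer $p$, also for random vectors, from $p+1$ moments, exponential mixing and a conditional Cram\'er condition. Lahiri weakened the moment condition \cite{la93}, and allowed polynomial mixing at the price of higher moments \cite{la96}. Finite range dependence is treated in \cite{gh89}, and time series models in \cite{gh94}. For Markov chains and dynamical systems, spectral methods are available, e.g.\ \cite{fl,hp}.

The closest work is that of Jirak, Wu and Zhao \cite{jwz}. For causal Bernoulli shifts, they bound the error of the expansion with three cumulants by their \emph{Berry-Esseen characteristic} $\Cd_{T_n}$ plus a remainder. This remainder is $o(n^{-1/2})$ for $p=3$, it is $n^{1-p/2+\delta}$ for $3<p<4$, and $n^{-1}(\log n)^5$ for $p\geq4$. They assume an extra logarithmic moment and $\sum_kk^2\lambda_{k,p}<\infty$, where $\lambda_{k,p}$ is the effect on $X_k$ of resampling all innovations up to time zero. For $p>3$, a sufficient condition for $\Cd_{T_n}=o(n^{-1/2})$ was added in \cite{jvol}. The dependence condition has since been relaxed for the Berry-Esseen bound. After \cite{j16,j23}, Jirak \cite{j26} recently reached the rate $n^{-1/2}$ under $\sum_k\sqrt k\sup_{|l|\ge k}\theta_{l,3}<\infty$, and showed that the exponent $1/2$ is sharp. Here $\theta_{k,p}\le2\lambda_{k,p}$ is the effect of resampling a single innovation.

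In this paper we assume only $p$ moments, a positive long-run variance, and
\begin{equation}\label{eq:cond}
\sum_{k\in\Z}|k|^{p/2-1}\theta_{k,p}<\infty .
\end{equation}
For every real $p\ge3$, we prove that \eqref{eq:goal} holds if and only if $\Cd_{T_n}=o(n^{1-p/2})$. Thus the logarithmic moment, the losses $n^\delta$ and $(\log n)^5$, and the restriction to three cumulants in \cite{jwz} all disappear. For $p=3$, the weight $k^2$ becomes $k^{1/2}$.

\subsection{Cram\'er's condition and the lattice case}
The characteristic is hard to evaluate in practice. We show that it is governed by one random variable $\D$, the total change of $\sum_kX_k$ when one innovation is resampled. The ordinary Cram\'er condition for $\D$ implies \eqref{eq:goal} for every $p$. For $p=3$, it suffices that $\D$ is non-lattice, and we determine exactly when the expansion holds otherwise.

\subsection{Sharpness}
For every $p\ge3$, the weight in \eqref{eq:cond} is optimal. With any weight of smaller order, \eqref{eq:goal} can fail for a process that has all moments and an independent Gaussian component.

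\subsection{The approach}
At low frequencies we move from a Gaussian sequence to $(X_k)$ through approximations of range $2,4,8,\dots$. Such dyadic decompositions appear in \cite{lxw} and \cite{j26}. Along each step we use a variant of Tikhomirov's expansion \cite{tik,gh83}. Its remainder is linear in the size of the step, and summing over the steps produces exactly \eqref{eq:cond}.

At higher frequencies we condition on all innovations outside a few well separated intervals, an idea going back to \cite{gh83}. Under \eqref{eq:cond}, the resulting errors are slightly too large pointwise. We separate them into the interaction between the intervals, which gains a factor on integration over the frequency, and the failure of locality, which enters only through its $p$-th moment. Beyond bounded frequencies we also smooth at a random scale, in the spirit of randomized concentration \cite{cs}. The lower bound uses Hermite polynomials of moving averages, as do the Berry-Esseen counterexamples in \cite{j26}.

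\subsection{Structure and outline}
Section \ref{sec:main} contains the results and Section \ref{sec:ex} two examples. The two central estimates are stated in Section \ref{sec:tech}. They are proved in Sections \ref{sec:low} and \ref{sec:mid}, using the lemmas of Section \ref{sec:lem}. The theorems are deduced in Section \ref{sec:proofs}.

\section{Main Results: Kolmogorov Metric}\label{sec:main}

We write $\|X\|_p=(\E|X|^p)^{1/p}$, and $\lesssim$ for an inequality up to a constant that does not depend on $n$. Let $(\varepsilon_k)_{k\in\Z}$ be i.i.d.\ in some measurable space, and let
\[
X_k=f\big((\varepsilon_{k-j})_{j\in\Z}\big),\qquad k\in\Z,
\]
with $f$ measurable. Causality is not required. Let $X_k'$ be obtained from $X_k$ by replacing $\varepsilon_0$ with an independent copy $\varepsilon_0'$. Following \cite{wu}, put $\theta_{k,p}=\|X_k-X_k'\|_p$.

\begin{ass}\label{ass}
For some real $p\ge3$ and $a=p/2-1$:
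\begin{enumerate}
\item[{\bf (A1)}] $\E|X_0|^p<\infty$ and $\E X_0=0$,
\item[{\bf (A2)}] $\Lambda=\sum_{k\in\Z}(1+|k|)^{a}\theta_{k,p}<\infty$,
\item[{\bf (A3)}] $\sigma^2=\sum_{k\in\Z}\E X_0X_k>0$.
\end{enumerate}
\end{ass}

Let $\nu=\lfloor p\rfloor$, let $\kappa_{j,n}$ be the $j$-th cumulant of $S_n/\sqrt n$, and $s_n^2=\kappa_{2,n}$. The Edgeworth expansion $\Psi_n$ vanishes at $-\infty$ and has the Fourier-Stieltjes transform
\begin{equation}\label{eq:Psi}
\widehat\Psi_n(\xi)=e^{-s_n^2\xi^2/2}\sum\prod_{j=3}^{\nu}\frac1{k_j!}\Big(\frac{\kappa_{j,n}(\ic\xi)^j}{j!}\Big)^{k_j},
\end{equation}
where the sum runs over all $k_3,\dots,k_\nu\ge0$ with $\sum_j(j-2)k_j\le\nu-2$. For $p<4$, this is the expansion used in \cite{jwz}. Put
\[
\Delta_n(x)=\P(S_n\le x\sqrt n)-\Psi_n(x).
\]
As in \cite{jwz}, the Berry-Esseen tail and characteristic are
\[
\Td_T^b(x)=\int_{T\le|\xi|\le b}e^{-\ic\xi x}\,\E e^{\ic\xi S_n/\sqrt n}\Big(1-\frac{|\xi|}b\Big)\frac{d\xi}\xi,
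\qquad
\Cd_T=\inf_{b\ge T}\Big(\sup_x|\Td_T^b(x)|+\frac1b\Big).
\]
We take $T_n=c_T\sqrt n$, with any sufficiently small constant $c_T>0$.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass},
\[
\sup_x|\Delta_n(x)|\lesssim\Cd_{T_n}+o(n^{-a})
\qquad\text{and}\qquad
\Cd_{T_n}\lesssim\sup_x|\Delta_n(x)|+o(n^{-a}).
\]
In particular, $\sup_x|\Delta_n(x)|=o(n^{-a})$ holds if and only if $\Cd_{T_n}=o(n^{-a})$.
\end{thm}

\begin{rem}\label{rem:cum}
By Lemma \ref{lem:cum} and \eqref{eq:lip}, in all results one may replace $\kappa_{j,n}$ by $n^{-j/2}(\alpha_jn+\beta_j)$, where $\alpha_j,\beta_j$ do not depend on $n$. Here $\alpha_2=\sigma^2$, and $\beta_j=0$ for $j>p-2$.
\end{rem}

Since $\Cd_{T_n}\le1/T_n$, Theorem \ref{thm:main} and Remark \ref{rem:cum} give the following.

\begin{cor}\label{cor}
If Assumption \ref{ass} holds with $p=3$, then $\sup_x|\P(S_n\le x\sqrt n)-\Phi(x/\sigma)|\lesssim n^{-1/2}$. If it holds with $p=4$, then the expansion with three cumulants has error $\lesssim n^{-1}+\Cd_{T_n}$.
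\end{cor}

For time-homogeneous shifts, the first claim removes the monotone envelope from \cite[Theorem 2.2]{j26}. The second removes the factor $(\log n)^5$ in \cite{jwz}.

We turn to the size of the characteristic. By {\bf (A2)}, the series
\[
\D=\sum_{k\in\Z}(X_k-X_k')
\]
converges in $L^p$. For an i.i.d.\ sequence, $\D$ is the symmetrization of $X_0$.

\begin{thm}\label{thm:cramer}
Suppose that Assumption \ref{ass} holds and that
\begin{equation}\label{eq:cramer}
\limsup_{|t|\to\infty}\big|\E e^{\ic t\D}\big|<1 .
\end{equation}
Then $\sup_x|\Delta_n(x)|=o(n^{1-p/2})$.
\end{thm}

\begin{rem}
Condition \eqref{eq:cramer} is a limiting form of the conditional Cram\'er condition of \cite{gh83}. Indeed, suppose that $\E\big|\E[e^{\ic t(X_{-m}+\dots+X_m)}\,|\,\varepsilon_j,\,j\ne0]\big|\le e^{-c}$ for $|t|\ge c$ and all large $m$. Letting $m\to\infty$ and using Lemma \ref{lem:rho} {\bf (i)} gives \eqref{eq:cramer}.
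\end{rem}

For three moments there is a complete answer. Let $\mathcal R=\{t\in\R:\ t\D\in2\pi\Z\text{ a.s.}\}$.

\begin{thm}\label{thm:esseen}
Under Assumption \ref{ass} with $p=3$, each of these statements implies the others:
\begin{enumerate}
\item[{\bf (i)}] $\sup_x|\Delta_n(x)|=o(n^{-1/2})$.
\item[{\bf (ii)}] $\E e^{\ic tS_n}\to0$ for every $t\ne0$.
\item[{\bf (iii)}] $\E e^{\ic tS_n}\to0$ for every $t\in\mathcal R\setminus\{0\}$.
\end{enumerate}
In particular, they hold unless $\D$ is concentrated on $h\Z$ for some $h>0$.
\end{thm}

The weight in {\bf (A2)} cannot be lowered in any of the three theorems.

\begin{thm}\label{thm:sharp}
Let $p\ge3$, and let $w_k\ge1$ satisfy $w_k=o(k^{p/2-1})$. There is a centered causal Bernoulli shift with moments of all orders such that $\sum_{k\ge0}w_k\theta_{k,q}<\infty$ for every $q<\infty$, {\bf (A3)} and \eqref{eq:cramer} hold, and $\Cd_{T_n}$ is exponentially small, but
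\[
\limsup_{n\to\infty}\,n^{p/2-1}\sup_x|\Delta_n(x)|=\infty .
\]
\end{thm}

We do not treat Wasserstein or nonuniform bounds, or functions $f$ depending on $k$; see \cite{j26,jwz} for these. Nor do we pursue the logarithmic gain that \cite{jwz} derive from logarithmic moments.

\section{Examples}\label{sec:ex}

\subsection{Functions of linear processes}
Let $X_k=g(L_k)-\E g(L_k)$ with $L_k=\sum_jb_j\varepsilon_{k-j}$, where $g$ is Lipschitz and $\E|\varepsilon_0|^p<\infty$. Then $\theta_{k,p}\lesssim|b_k|$, so {\bf (A2)} holds if $\sum_k(1+|k|)^{a}|b_k|<\infty$. For $b_k=(1+k)^{-\beta}$, $k\ge0$, and $p=3$, this asks for $\beta>3/2$. The condition of \cite{jwz} needs $\beta>7/2$ already for $g(x)=x$.

Suppose further that $g\in C^1$ with $g'>0$, that the $b_j\ge0$ are not all zero, and that $\varepsilon_0$ has a density. All covariances are nonnegative by Harris' inequality, so {\bf (A3)} holds. Given the other innovations and $\varepsilon_0'$, the variable $\D$ is a function of $\varepsilon_0$ with positive derivative. Hence $\D$ has a density, and Theorem \ref{thm:cramer} yields \eqref{eq:goal}.

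\subsection{A lattice walk plus a coboundary}
The process $X_k=U_{k-1}+H_k-H_{k-1}$ is discussed in \cite{gh89,jwz}. Here $(U_k)$ are i.i.d.\ symmetric signs, and $(H_k)$ is an independent i.i.d.\ sequence with three moments. We have $\D=U_0-U_0'$ and $\mathcal R=\pi\Z$. By Theorem \ref{thm:esseen}, $\sup_x|\Delta_n(x)|=o(n^{-1/2})$ if and only if $\E e^{\ic\pi lH_0}=0$ for all integers $l\ne0$, that is, $H_0$ is uniformly distributed modulo $2$.

\section{Main Technical Results and Notation}\label{sec:tech}

For $A\subset\Z$, let $\E_A$ denote integration with respect to $(\varepsilon_j)_{j\in A}$, the other innovations being fixed, and let $\nabla_A=1-\E_A$. These operators commute, and $\|\nabla_{\{j\}}X_k\|_p\le\theta_{k-j}$, where $\theta_k=\theta_{k,p}$. Write $S_B=S_B(X)=\sum_{k\in B}X_k$. For finite $A$ and infinite $B$, we read $\nabla_AS_B$ as $\sum_{k\in B}\nabla_AX_k$.

Put $\Theta(x)=\sum_{|k|\ge x}\theta_k$. By {\bf (A2)} and $a\ge1/2$,
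\begin{equation}\label{eq:Theta}
\Theta(x)\le\Lambda x^{-a},\quad \Theta(x)=o(x^{-a}),\quad
\sum_{M=2,4,8,\dots}M^a\Theta(M/2)<\infty,\quad \sum_{d\ge1}\Theta(d)^2\le\Lambda^2 .
\end{equation}
A Bernoulli shift has \emph{range} $M$ if its $k$-th term depends only on the $\varepsilon_j$ with $|j-k|<M$. An example is $X_k^{[M]}=\E[X_k\,|\,\varepsilon_j,\ |j-k|<M]$, whose dependence coefficients are at most $\theta_k$.

If $\Psi,\Psi^\circ$ are of the form \eqref{eq:Psi}, with bounded cumulants $\kappa_j,\kappa_j^\circ$ and variances bounded away from zero, then the mean value theorem gives
\begin{equation}\label{eq:lip}
\sup_x|\Psi(x)-\Psi^\circ(x)|\le\int_\R\big|\widehat\Psi(\xi)-\widehat\Psi^\circ(\xi)\big|\frac{d\xi}{|\xi|}\lesssim\max_{2\le j\le\nu}|\kappa_j-\kappa_j^\circ| .
\end{equation}
Finally, let
\[
\varphi_n(t)=\E e^{\ic tS_n},\qquad q_n=\int_{-c_T}^{c_T}|\varphi_n(t)|\,dt,\qquad \eta=\frac1{20p}.
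\]

\begin{prop}\label{prop:low}
Under Assumption \ref{ass},
\[
\int_{|t|\le n^{\eta-1/2}}\big|\varphi_n(t)-\widehat\Psi_n(t\sqrt n)\big|\frac{dt}{|t|}=o(n^{-a}).
\]
\end{prop}

\begin{prop}\label{prop:mid}
Under Assumption \ref{ass}, we have $q_n\lesssim n^{-1/2}$ and
\[
\int_{n^{\eta-1/2}\le|t|\le c_T}|\varphi_n(t)|\frac{dt}{|t|}=o(n^{-a}).
\]
\end{prop}

\begin{conv}
Assumption \ref{ass} is in force and $n$ is large. Intervals of indices are intervals of integers. The symbol $\ell_n$ stands for a factor $C(\log n)^C$, which may change from line to line. In Sections \ref{sec:coup} and \ref{sec:cond}, constants depend only on $p$, an upper bound for $\Lambda$ and a lower bound for $\sigma$.
\end{conv}

\section{Main Lemmas}\label{sec:lem}

\subsection{Coupling inequalities}\label{sec:coup}

The first lemma collects standard martingale estimates, cf.\ \cite{lxw,wu}.

\begin{lem}\label{lem:coup}
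Let $A,B\subset\Z$, at least one of them finite.
\begin{enumerate}
\item[{\bf (i)}] $\|\nabla_AS_B\|_p\lesssim\sqrt{|A|\wedge|B|}\;\Theta(\dist(A,B))$. In particular, $\|S_B\|_p\lesssim\sqrt{|B|}\,\Theta(0)$.
\item[{\bf (ii)}] $\|S_B(X-X^{[M]})\|_p\lesssim\sqrt{|B|}\,\Theta(M)$.
\item[{\bf (iii)}] For finite intervals $I\subset J$, we have $\|\nabla_{I^c}S_I\|_p\lesssim1$ and $\|\nabla_IS_{J^c}\|_p^2\lesssim\sum_{d\ge\dist(I,J^c)}\Theta(d)^2$.
\item[{\bf (iv)}] $|\E S_n^2-n\sigma^2|\lesssim\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Burkholder's and Minkowski's inequalities, $\|\sum_id_i\|_p^2\lesssim\sum_i\|d_i\|_p^2$ for martingale differences. Integrating out the sites of $A$ one by one, we obtain
\[
\|\nabla_AS_B\|_p^2\lesssim\sum_{j\in A}\Big(\sum_{k\in B}\theta_{k-j}\Big)^2 .
\]
This gives {\bf (i)} and {\bf (iii)}.

For {\bf (ii)}, enlarge the window of $X_k^{[M]}$ by the sites $k+j$, $j=M,-M,M+1,\dots$, in this order. The increment belonging to $j$ has norm at most $\theta_{-j}$. For fixed $j$, it is a martingale difference in $k$, forward or backward according to the sign of $j$. Sum first over $k\in B$, then over $j$.

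For {\bf (iv)}, the orthogonal projections $\E_{(j,\infty)}\nabla_{\{j\}}$ give $|\E X_0X_k|\le\sum_j\theta_j\theta_{j+k}$. Hence $\sum_k|k|^{1/2}|\E X_0X_k|\le\Lambda^2$, and the claim follows from $|k|\wedge n\le\sqrt{|k|n}$.
\end{proof}

\subsection{Conditional characteristic functions}\label{sec:cond}

For an interval $I$ of length $L$, let
\[
D_I=\nabla_IS_\Z,\qquad \rho_L(t)=\big\|\E_Ie^{\ic tD_I}\big\|_2 .
\]

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item[{\bf (i)}] $\rho_1(t)^2=\E e^{\ic t\D}$. If $t_0\in\mathcal R$, then $t_0$ is a period of every $\rho_L$.
\item[{\bf (ii)}] There are $c_0,c_1,\gamma_0>0$ such that, for $0<T\le c_1$ and $L(T)=\lfloor c_0T^{-2}\rfloor$, we have $L(T)\geq1$ and $\rho_{L(T)}(t)\le1-2\gamma_0$ whenever $T\le|t|\le2T$.
\end{enumerate}
\end{lem}

From now on, $c_T\le c_1$.

\begin{proof}
Let a star indicate that $(\varepsilon_j)_{j\in I}$ has been resampled, and put $\widetilde D=D_I-D_I^*=\sum_k(X_k-X_k^*)$. Then $\rho_L(t)^2=\E e^{\ic t\widetilde D}$. Resampling one site at a time shows that $\widetilde D$ is a sum of $L$ variables, each distributed as $\D$. This proves {\bf (i)}.

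By Lemma \ref{lem:coup} {\bf (iii)}, $D_I-S_I=\nabla_IS_{I^c}-\E_I\nabla_{I^c}S_I$ is bounded in $L^p$. Hence $\E\widetilde D^2=2\E D_I^2\ge\sigma^2L$ for $L\ge L_0$, and $\E|\widetilde D|^3\lesssim L^{3/2}$. For such $L$,
\[
\rho_L(t)^2\le1-\sigma^2t^2L/2+C(t^2L)^{3/2}.
\]
Choose $c_0$ small, and then $c_1$ so small that $L(T)\ge L_0$.
\end{proof}

The next lemma is the basis of all decay estimates. Given positive integers $r$ and $L\le d$, put
\begin{equation}\label{eq:vw}
v=r^{3/2}\sqrt L\,d^{-a},\qquad \omega=\sqrt L\,\big(Ld^{p-2}\big)^{-a/(p-1)} .
\end{equation}

\begin{lem}\label{lem:sparse}
Let $N_1,\dots,N_r\subset[1,n]$ be disjoint intervals of length $L+2d$. Let $K_i$ consist of the $L$ central points of $N_i$, and $K=\bigcup_iK_i$. There are random variables $V$ and $W>0$, the latter a function of $(\varepsilon_j)_{j\notin K}$, such that $\|V\|_p\lesssim v$, $\E W^p\lesssim r\omega^p$, and
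\begin{equation}\label{eq:sparse}
\E\Big[\big|\E_Ke^{\ic t(S_n-V)}\big|\,\ind(|t|W\le\gamma)\Big]\le\big(\rho_L(t)+\gamma\big)^r
\end{equation}
for all $t\in\R$ and $\gamma>0$. Consequently, if $\rho_L(t)\le1-2\gamma$, then
\begin{equation}\label{eq:sparse2}
\big\|\E_Ke^{\ic t(S_n-V)}\big\|_1\le(1-\gamma)^r+Cr\big(|t|\omega/\gamma\big)^p .
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1}: \emph{Interaction.} Let $G_i=\E_{K\setminus K_i}\nabla_{K_i}S_n$ and $V=\nabla_KS_n-\sum_iG_i$. With $K_{<i}=\bigcup_{l<i}K_l$ and $K_{>i}=\bigcup_{l>i}K_l$, we have $\nabla_K=\sum_i\E_{K_{<i}}\nabla_{K_i}$, and hence
\[
V=\sum_{i=1}^r\E_{K_{<i}}\nabla_{K_{>i}}\nabla_{K_i}S_n .
\]
Indices in $N_i$ are at distance more than $d$ from $K_{>i}$, and all others are at distance more than $d$ from $K_i$. Splitting $S_n$ accordingly, Lemma \ref{lem:coup} {\bf (i)} bounds each summand by $C\sqrt{rL}\,\Theta(d)$ in $L^p$. So $\|V\|_p\lesssim v$. Moreover, $S_n-V=\E_KS_n+\sum_iG_i$, and $G_i$ does not depend on the sites in $K\setminus K_i$. Therefore
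\begin{equation}\label{eq:prod}
\big|\E_Ke^{\ic t(S_n-V)}\big|=\prod_{i=1}^r\big|\E_{K_i}e^{\ic tG_i}\big| .
\end{equation}

{\bf Step 2}: \emph{Localization.} Let $b=\frac12(Ld^{p-2})^{1/(p-1)}\in[L/2,d/2]$, and let $B_i$ be the set of indices within distance $b$ of $K_i$. Put $F_i=\E_{N_i^c}\nabla_{K_i}S_{B_i}$, a function of the innovations in $N_i$. For every $B\supset B_i$, Lemma \ref{lem:coup} {\bf (i)} gives
\[
\|\nabla_{K_i}S_B-F_i\|_p\le\|\nabla_{K_i}S_{B\setminus B_i}\|_p+2\|\nabla_{N_i^c}S_{B_i}\|_p\lesssim\sqrt L\,b^{-a}+\sqrt b\,d^{-a}\lesssim\omega .
\]
Take $B=\Z$ and $B=[1,n]$. Since $\E_{K\setminus K_i}F_i=F_i$, we obtain, for some constant $C_1>0$,
\[
\|D_{K_i}-F_i\|_p+\|G_i-F_i\|_p\le C_1\omega .
\]

{\bf Step 3}: \emph{Conclusion.} Let $W=C_1\omega+\max_i\E_{K_i}|G_i-F_i|$, so that $\E W^p\lesssim r\omega^p$. The variables $Y_i=|\E_{K_i}e^{\ic tF_i}|$ are independent, and $\E Y_i\le\rho_L(t)+C_1|t|\omega$. The event $\{|t|W\le\gamma\}$ is empty unless $C_1|t|\omega\le\gamma$. On this event, the $i$-th factor in \eqref{eq:prod} is at most $Y_i+\gamma-C_1|t|\omega$. This proves \eqref{eq:sparse}, and Markov's inequality gives \eqref{eq:sparse2}.
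\end{proof}

\begin{lem}\label{lem:gauss}
For $|t|\le n^{2\eta-1/2}$ and every interval $J\subset[1,n]$,
\[
\big\|\E_Je^{\ic tS_n}\big\|_1\lesssim e^{-ct^2|J|}+n^{-1/4}.
\]
In particular, $\int_{|t|\le n^{2\eta-1/2}}|\varphi_n(t)|\,dt\lesssim n^{-1/2}$.
\end{lem}

\begin{proof}
Let $t\ne0$, $d=L=L(|t|)\gtrsim n^{1-4\eta}$ and $r=\lfloor|J|/(3L)\rfloor\lesssim n^{4\eta}$. If $r=0$, the claim is trivial. Otherwise place $N_1,\dots,N_r$ in $J$. By Jensen's inequality, \eqref{eq:sparse2} and Lemma \ref{lem:rho} {\bf (ii)},
\[
\|\E_Je^{\ic tS_n}\|_1\le\|\E_Ke^{\ic tS_n}\|_1\lesssim(1-\gamma_0)^r+r|t\omega|^p+|t|v .
\]
Since $|t|\omega\lesssim L^{-a}$ and $|t|v\lesssim r^{3/2}L^{-a}$, the last two terms are $\lesssim n^{8\eta-1/2}\le n^{-1/4}$.
\end{proof}

\begin{lem}\label{lem:planch}
For $V\in L^2$ and every interval $\Gamma\subset\R$ of length at most $T$,
\[
\int_\Gamma\big|\E\,Ve^{\ic tS_n}\big|\,dt\le\|V\|_2\Big(2T\int_{-T}^T|\varphi_n(t)|\,dt\Big)^{1/2}.
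\]
\end{lem}

\begin{proof}
Replacing $V$ by $Ve^{\ic t_0S_n}$, we may assume that $\Gamma\subset[-T/2,T/2]$. The function $w(t)=(1-|t|/T)_+$ is at least $1/2$ on $\Gamma$, and its Fourier transform $\widehat w$ is even and nonnegative. If $(V^\dagger,S_n^\dagger)$ is an independent copy of $(V,S_n)$, then
\[
\int w(t)\big|\E\,Ve^{\ic tS_n}\big|^2dt=\E\big[V\overline{V^\dagger}\,\widehat w(S_n-S_n^\dagger)\big]\le\E\big[|V|^2\,\widehat w(S_n-S_n^\dagger)\big].
\]
Since $\E\,\widehat w(x-S_n^\dagger)\le\int w|\varphi_n|$ for all $x$, the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:band}
Let $\Gamma\subset[-\tau,\tau]$ be an interval of length at most $T\le c_T$ on which $\rho_L\le1-2\gamma$. Suppose that $d=\lfloor n/(3r)\rfloor\ge L$. Then, with $v,\omega$ as in \eqref{eq:vw},
\[
\frac1T\int_\Gamma|\varphi_n(t)|\,dt\lesssim(1-\gamma)^r+r\big(\tau\omega/\gamma\big)^p+\tau v\big(1\wedge\sqrt{q_n/T}\,\big)+(\tau v)^2 .
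\]
\end{lem}

\begin{proof}
For any $V\in L^2$, Taylor's formula gives
\begin{equation}\label{eq:lin}
\big|\varphi_n(t)-\E e^{\ic t(S_n-V)}\big|\le|t|\,\big|\E\,Ve^{\ic tS_n}\big|+t^2\|V\|_2^2 .
\end{equation}
Take $V$ from Lemma \ref{lem:sparse} and apply \eqref{eq:sparse2}. Bound $|\E\,Ve^{\ic tS_n}|$ either by $\|V\|_2$, or on average by Lemma \ref{lem:planch}.
\end{proof}

\subsection{Expansions at a single scale}

We write $\kappa_j(\sZ)$ for the $j$-th cumulant of $\sZ$, and $\kappa(\sY;\sZ,j)$ for the joint cumulant of $\sY$ and $j$ copies of $\sZ$.

\begin{lem}\label{lem:scale}
Let $q\in[\nu,\nu+1)$, and let $(Y_k)$, $(Z_k)$ be centered Bernoulli shifts of range $M\le n/(20\nu)$. Suppose that $\|S_B(Y)\|_q\le y\sqrt{|B|}$ and $\|S_B(Z)\|_q\le z\sqrt{|B|}$ for all intervals $B$. Put $\sY=S_n(Y)$ and $\sZ=S_n(Z)$. Let $\psi(t)$ be the maximum of $\|\E_Je^{\ic t\sZ}\|_1$ over all intervals $J\subset[1,n]$ with $|J|\ge n/4$. Then, with constants depending only on $q$,
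\begin{equation}\label{eq:scale1}
|\kappa(\sY;\sZ,j)|\lesssim n\,y\,z^jM^{(j-1)/2},\qquad1\le j\le\nu-1,
\end{equation}
and for all $t\in\R$,
\begin{equation}\label{eq:scale2}
\Big|\E\,\sY e^{\ic t\sZ}-\E e^{\ic t\sZ}\sum_{j=1}^{\nu-1}\kappa(\sY;\sZ,j)\frac{(\ic t)^j}{j!}\Big|\lesssim n\,y\,|tz|^{q-1}M^{q/2-1}\psi(t).
\end{equation}
\end{lem}

\begin{proof}
Cut $[1,n]$ into at most $2n/M$ intervals of length at most $M$. By linearity in $\sY$, it suffices to treat $F_0=S_B(Y)$ for one such interval $B$, with $n$ replaced by $M$ on the right-hand sides. Put $y_0=y\sqrt M$ and $z_0=z\sqrt M$.

{\bf Step 1}: \emph{Recursion.} Let $A_k$ be the set of sites within distance $(2k+1)M$ of $B$. Let $U_k$ be the sum of those $Z_l$, $1\le l\le n$, with $\dist(l,B)\le(2k+2)M$. Then $\|U_k\|_q\lesssim z_0$ for $k\le\nu$. Moreover, $U_k$ depends only on the sites in $A_{k+1}$, while $\sZ-U_k$ does not depend on the sites in $A_k$. Define
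\[
F_{k+1}=(F_k-\E F_k)\big(1-e^{-\ic tU_k}\big).
\]
By induction, $F_k$ depends only on the sites in $A_k$. Hence $\E(F_k-\E F_k)e^{\ic t(\sZ-U_k)}=0$, that is, $\E F_ke^{\ic t\sZ}=\E F_k\,\E e^{\ic t\sZ}+\E F_{k+1}e^{\ic t\sZ}$. Iterating,
\begin{equation}\label{eq:chain}
\E F_0e^{\ic t\sZ}=g(t)\,\E e^{\ic t\sZ}+\E F_\nu e^{\ic t\sZ},\qquad g(t)=\sum_{k=0}^{\nu-1}\E F_k .
\end{equation}

{\bf Step 2}: \emph{The remainder.} Let $q^*=\nu q/(q-1)$, so that $1/q+\nu/q^*=1$ and $q^*>q$. Then $\E|1-e^{-\ic tU_k}|^{q^*}\lesssim|tz_0|^q$. By dominated convergence, this expectation is also $o(|t|^q)$ as $t\to0$. H\"older's inequality gives
\[
\|F_\nu\|_1\le2^\nu\|F_0\|_q\prod_{k<\nu}\|1-e^{-\ic tU_k}\|_{q^*}\lesssim y_0|tz_0|^{q-1},
\]
and $\|F_\nu\|_1=o(|t|^{q-1})$ as $t\to0$.

Since $M\le n/(20\nu)$, there is an interval $J\subset[1,n]$ with $|J|\ge n/4$ and $\dist(J,A_\nu)>2M$. The modulus $|\E_Je^{\ic t\sZ}|$ depends only on sites within distance $2M$ of $J$, so it is independent of $F_\nu$. Therefore
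\[
\big|\E F_\nu e^{\ic t\sZ}\big|=\big|\E\big[F_\nu\,\E_Je^{\ic t\sZ}\big]\big|\le\|F_\nu\|_1\,\psi(t).
\]

{\bf Step 3}: \emph{The main term.} The function $g$ is a fixed linear combination of products of one factor $\E F_0e^{-\ic tU}$ and at most $\nu$ factors $\E e^{-\ic tU'}$, where $U,U'$ are sums of some of the $U_k$. Expand each factor by means of
\[
\Big|e^{\ic x}-\sum_{j<\nu}\frac{(\ic x)^j}{j!}\Big|\lesssim|x|^{\nu-1}\wedge|x|^\nu\le|x|^{q-1}.
\]
This yields a polynomial $\pi$ of degree at most $\nu-1$, whose $j$-th coefficient is $O(y_0z_0^j)$, such that
\[
|g(t)-\pi(t)|\lesssim y_0|tz_0|^{q-1}
\]
for $|tz_0|\le1$. The same bound holds for $|tz_0|>1$, since $|g|\lesssim y_0$. By dominated convergence, $g(t)-\pi(t)=o(|t|^{\nu-1})$ as $t\to0$.

It now follows from \eqref{eq:chain} that $\pi$ is the Taylor polynomial at zero of $\E F_0e^{\ic t\sZ}/\E e^{\ic t\sZ}$. Thus $\pi(t)=\sum_{j=1}^{\nu-1}\kappa(F_0;\sZ,j)(\ic t)^j/j!$. The bound on the coefficients gives \eqref{eq:scale1}. Since $|\E e^{\ic t\sZ}|\le\psi(t)$, we also obtain \eqref{eq:scale2}.
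\end{proof}

From here on, $m=m_n$ is the largest power of two not exceeding $n/(20\nu)$, and
\[
S_n^\circ=S_n(X^{[m]}),\qquad R=S_n-S_n^\circ .
\]
By Lemma \ref{lem:coup} {\bf (ii)}, multilinearity and H\"older's inequality,
\begin{equation}\label{eq:R}
\|R\|_p\lesssim\sqrt n\,\Theta(m),\qquad
\big|\kappa_{j,n}-\kappa_j(S_n^\circ/\sqrt n)\big|\lesssim\Theta(m)=o(n^{-a}),\quad2\le j\le\nu .
\end{equation}

\begin{lem}\label{lem:cum}
For $2\le j\le\nu$ there are constants $\alpha_j,\beta_j$, with $\beta_j=0$ if $j>p-2$, such that $\kappa_j(S_n)=\alpha_jn+\beta_j+o(n^{j/2-a})$. The same holds for $S_n^\circ$. In particular, $\kappa_{j,n}=O(n^{1-j/2})$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, it suffices to consider $S_n^\circ$. For $M=2,4,\dots$, let
\[
d_M(n)=\kappa_j\big(S_n(X^{[M]})\big)-\kappa_j\big(S_n(X^{[M/2]})\big).
\]
Interpolate linearly between the two processes and apply \eqref{eq:scale1}. This gives $|d_M(n)|\lesssim n\,\Theta(M/2)M^{j/2-1}$ for $n\ge20\nu M$.

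On this range, $d_M(n)=\alpha^{(M)}n+\beta^{(M)}$ is affine in $n$. Indeed, a joint cumulant of $j$ terms of a process of range $M$ vanishes unless their indices have diameter $D<2jM$, and such a pattern has $n-D$ translates in $[1,n]$. Evaluating at $n=20\nu M$ and $n=40\nu M$, we find
\[
M|\alpha^{(M)}|+|\beta^{(M)}|\lesssim e_MM^{j/2-a},\qquad e_M=M^a\Theta(M/2).
\]
The $e_M$ are summable by \eqref{eq:Theta}. Since $j/2-a\le1$, we get $n\sum_{M>m}|\alpha^{(M)}|=o(n^{j/2-a})$. If $j/2\le a$, then $\sum_{M>m}|\beta^{(M)}|=o(n^{j/2-a})$. If $j/2>a$, then $\sum_{M\le m}|\beta^{(M)}|=o(n^{j/2-a})$. As $X^{[1]}$ is i.i.d., summing $d_M(n)$ over $M\le m$ proves the claim.
\end{proof}

\section{Proof of Proposition \ref{prop:low}}\label{sec:low}

{\bf Step 1}: \emph{A path from a Gaussian sequence to $X^{[m]}$.} Fix $\epsilon>0$ and $\tilde p\in(p,\nu+1)$. Choose a power of two $M_0$ with $\sum_{M>M_0}M^a\Theta(M/2)\le\epsilon$, the sum running over powers of two. Let $\widetilde X$ be obtained by clipping $X^{[M_0]}$ at a high level and centering. Its dependence coefficients are at most $\theta_k$. Apply Lemma \ref{lem:coup} {\bf (i)} to the process $X^{[M_0]}-\widetilde X$, which has range $M_0$. If the level is high enough, we get
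\[
\|S_B(X^{[M_0]}-\widetilde X)\|_p\le\epsilon M_0^{-a}\sqrt{|B|}\qquad\text{for all }B.
\]
Adjoin to the innovations an independent sequence $\zeta$ of i.i.d.\ $\mathcal N(0,\sigma^2)$ variables. We join the processes
\[
\zeta,\quad\widetilde X,\quad X^{[M_0]},\quad X^{[2M_0]},\quad\dots,\quad X^{[m]}
\]
by line segments $X^u=X^0+u(X^1-X^0)$, $0\le u\le1$.

For small $\epsilon$, the long-run standard deviation is at least $\sigma/2$ on all segments but the first, by Lemma \ref{lem:coup} {\bf (ii)}. On the first, it is at least $\sigma/3$ by independence. Hence all processes on the path satisfy Assumption \ref{ass} with bounds on $\Lambda$ and $\sigma$ that do not depend on $\epsilon$. In particular, Lemma \ref{lem:gauss} applies uniformly, and $s_n(u)=\|S_n(X^u)\|_2/\sqrt n$ is bounded above and below.

On each segment, the processes have range $M$, and $\|S_B(X^1-X^0)\|_q\lesssim\delta\sqrt{|B|}$, with the following parameters:
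\[
\begin{array}{l|ccc}
\text{segment}&M&q&\delta\\ \hline
\zeta\text{ to }\widetilde X&M_0&\tilde p&C_\epsilon\\
\widetilde X\text{ to }X^{[M_0]}&M_0&p&\epsilon M_0^{-a}\\
X^{[M/2]}\text{ to }X^{[M]}&M&p&\Theta(M/2)
\end{array}
\]
On the first segment only, all implied constants may depend on $\epsilon$.

{\bf Step 2}: \emph{Differentiation along the path.} Let $Z^u=X^u/s_n(u)$ and $Y^u=\partial_uZ^u$. Since $|s_n'(u)|\le\|S_n(X^1-X^0)\|_2/\sqrt n\lesssim\delta$, Lemma \ref{lem:scale} applies with $y\lesssim\delta$ and $z\lesssim1$. Write $\sY^u,\sZ^u$ for the partial sums, and put
\[
Q_u(\xi)=\sum_{j=3}^\nu\kappa_j(\sZ^u/\sqrt n)\frac{(\ic\xi)^j}{j!},\qquad
\Omega_u(\xi)=e^{-Q_u(\xi)}\,\E e^{\ic\xi\sZ^u/\sqrt n}.
\]
We have $\partial_u\kappa_{j+1}(\sZ^u)=(j+1)\kappa(\sY^u;\sZ^u,j)$. This vanishes for $j=1$, because the variance of $\sZ^u$ is constant. Summing \eqref{eq:scale1} along the path gives $|\kappa_j(\sZ^u)|\le C_\epsilon n$ for $j\le\nu$.

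Let $|\xi|\le Cn^\eta$. Then $|Q_u(\xi)|\le1$ for large $n$. With $t=\xi/\sqrt n$,
\[
\partial_u\Omega_u(\xi)=\ic t\,e^{-Q_u(\xi)}\Big(\E\,\sY^ue^{\ic t\sZ^u}-\E e^{\ic t\sZ^u}\sum_{j=1}^{\nu-1}\kappa(\sY^u;\sZ^u,j)\frac{(\ic t)^j}{j!}\Big).
\]
By \eqref{eq:scale2} and Lemma \ref{lem:gauss},
\[
|\partial_u\Omega_u(\xi)|\lesssim\delta\,(M/n)^{q/2-1}|\xi|^q\big(e^{-c\xi^2}+n^{-1/4}\big).
\]
As $\eta q\le1/4$, the integral of the right-hand side against $d\xi/|\xi|$ over $|\xi|\le Cn^\eta$ is $\lesssim\delta(M/n)^{q/2-1}$.

At the start of the path, $\Omega=e^{-\xi^2/2}$. Let $Q$ be the value of $Q_u$ at its end. Summing over the segments,
\[
\int_{|\xi|\le Cn^\eta}\Big|\E e^{\ic\xi S_n^\circ/\|S_n^\circ\|_2}-e^{-\xi^2/2+Q(\xi)}\Big|\frac{d\xi}{|\xi|}\lesssim C_\epsilon n^{1-\tilde p/2}+\epsilon n^{-a}.
\]
The left-hand side does not depend on $\epsilon$, so it is $o(n^{-a})$.

Expand $e^{Q}$ as in \eqref{eq:Psi}. By Lemma \ref{lem:cum}, the omitted terms are $\lesssim n^{-(\nu-1)/2}(|\xi|^3+|\xi|^{3\nu})$ on this range, and $(\nu-1)/2>a$. Rescale $\xi$, and use \eqref{eq:lip} and \eqref{eq:R} to pass from the cumulants of $S_n^\circ$ to those of $S_n$. We arrive at
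\begin{equation}\label{eq:circ}
\int_{|t|\le n^{\eta-1/2}}\big|\E e^{\ic tS_n^\circ}-\widehat\Psi_n(t\sqrt n)\big|\frac{dt}{|t|}=o(n^{-a}).
\end{equation}

{\bf Step 3}: \emph{Dependence of range beyond $m$.} Apply \eqref{eq:lin} with $V=R$. The quadratic term contributes $O(n^{2\eta}\Theta(m)^2)=o(n^{-a})$. In view of \eqref{eq:circ}, it remains to show
\begin{equation}\label{eq:long}
\int_0^{n^{\eta-1/2}}\big|\E\,Re^{\ic tS_n}\big|\,dt\lesssim\Theta(m).
\end{equation}
Split $R$ into the sums over $k\le n/2$ and $k>n/2$. We treat the first sum $R'$; the second is symmetric. The range $t\le4/\sqrt n$ is covered by $\|R'\|_2\lesssim\sqrt n\,\Theta(m)$.

Consider $t\in[T,2T]$ with $T=\lambda/\sqrt n$, where $\lambda\in[4,n^\eta]$ is a power of two. Let $J$ consist of the last $\lceil n\lambda^{-3/2}\rceil$ points of $[1,n]$, and write $R'=\E_JR'+\nabla_JR'$. Since $\|\E_Je^{\ic tS_n}\|_2^2\le\|\E_Je^{\ic tS_n}\|_1$, Lemma \ref{lem:gauss} gives
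\[
\int_T^{2T}\big|\E(\E_JR')e^{\ic tS_n}\big|\,dt\le\|R'\|_2\int_T^{2T}\|\E_Je^{\ic tS_n}\|_2\,dt\lesssim\Theta(m)\,\lambda\big(e^{-c\sqrt\lambda}+n^{-1/8}\big).
\]
The interval $J$ is at distance more than $m$ from $[1,n/2]$. Hence $\|\nabla_JR'\|_2\lesssim\sqrt n\,\lambda^{-3/4}\Theta(m)$ by Lemma \ref{lem:coup} {\bf (i)}. Lemmas \ref{lem:planch} and \ref{lem:gauss} then give
\[
\int_T^{2T}\big|\E(\nabla_JR')e^{\ic tS_n}\big|\,dt\lesssim\sqrt n\,\lambda^{-3/4}\Theta(m)\big(Tn^{-1/2}\big)^{1/2}=\Theta(m)\,\lambda^{-1/4}.
\]
Summing over $\lambda$ proves \eqref{eq:long}.\qed

\section{Proof of Proposition \ref{prop:mid}}\label{sec:mid}

Cover $[n^{\eta-1/2},c_T]$ by $O(\log n)$ dyadic intervals $\Gamma=[T,2T]$ with $n^{\eta-1/2}/2\le T\le c_T/2$. Apply Lemma \ref{lem:band} with $\tau=2T$, $L=L(T)$, $\gamma=\gamma_0$, and $r$ of order $\log n$ such that $(1-\gamma_0)^r\le n^{-p}$. Then $L\lesssim n^{1-2\eta}$, so $L\le d$. Since $\tau\sqrt L\lesssim1$, and $p(p-2)/(p-1)\ge3/2$ for $p\ge3$,
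\[
\tau v\le\ell_nn^{-a},\qquad r(\tau\omega)^p\lesssim r\,d^{-ap(p-2)/(p-1)}\le\ell_nn^{-3a/2}.
\]
Hence
\begin{equation}\label{eq:mid}
\frac1T\int_T^{2T}|\varphi_n(t)|\,dt\le\ell_nn^{-a}\Big(n^{-1/4}+1\wedge\sqrt{q_n/T}\Big).
\end{equation}
Bounding the minimum by one and using Lemma \ref{lem:gauss} for small $t$, we first get $q_n\le\ell_nn^{-1/2}$. Inserting this, the right-hand side of \eqref{eq:mid} is at most $\ell_nn^{-a-\eta/2}$. Summation over $T$ proves the integral bound. Together with Lemma \ref{lem:gauss}, it yields $q_n\lesssim n^{-1/2}$.\qed

\section{Proofs of Section \ref{sec:main}}\label{sec:proofs}

We use the smoothing inequality in the following form \cite[Section XVI.3]{feller}. Let $k_b$ be the probability density with Fourier transform $(1-|t|/b)_+$. Let $F$ be a distribution function, and let $G$ have limits $0$ and $1$ at $\mp\infty$, with $|G'|\le\mu$. Then
\begin{equation}\label{eq:smooth}
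\|F-G\|_\infty\le2\|(F-G)*k_b\|_\infty+\frac{24\mu}{\pi b}.
\end{equation}
If, moreover, $dF$ and $|dG|$ have finite mass and first moments, then
\begin{equation}\label{eq:inv}
(F-G)*k_b(x)=\frac1{2\pi}\int_{-b}^be^{-\ic tx}\,\frac{\widehat F(t)-\widehat G(t)}{-\ic t}\Big(1-\frac{|t|}b\Big)dt .
\end{equation}
By Propositions \ref{prop:low} and \ref{prop:mid}, and the Gaussian decay of $\widehat\Psi_n$,
\begin{equation}\label{eq:A}
\Ad_n=\int_\R\big|\varphi_n(t)\ind(|t|\le c_T)-\widehat\Psi_n(t\sqrt n)\big|\frac{dt}{|t|}=o(n^{-a}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
This deduction follows \cite{jwz}. By \eqref{eq:inv}, for all $b\ge T_n$ and all $x$,
\[
\Big|\,2\pi|\Delta_n*k_b(x)|-|\Td_{T_n}^b(x)|\,\Big|\le\Ad_n .
\]
The derivatives $\Psi_n'$ are uniformly bounded, so \eqref{eq:smooth} gives $\|\Delta_n\|_\infty\lesssim\Cd_{T_n}+\Ad_n$. Conversely, $\|\Delta_n*k_b\|_\infty\le\|\Delta_n\|_\infty$. Letting $b\to\infty$ gives $\Cd_{T_n}\le2\pi\|\Delta_n\|_\infty+\Ad_n$.
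\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cramer}]
The set $\mathcal R=\{\rho_1=1\}$ is a group, so it is trivial by \eqref{eq:cramer}. By continuity, there is $\gamma>0$ with $\rho_1(t)\le1-2\gamma$ for all $|t|\ge c_T/2$. Apply Lemma \ref{lem:sparse} with $L=1$, $r$ of order $\log n$ such that $(1-\gamma)^r\le n^{-p}$, and $d=\lfloor n/(3r)\rfloor$. Then
\[
v\le\ell_nn^{-a},\qquad\omega\le\ell_n\,n^{-a+\frac12-\frac1{2(p-1)}} .
\]
Let $T=n^{a-1/2+\delta}$ with $\delta=1/(4p^2)$. Let $F$ be the distribution function of $S_n-V$, and $G(x)=\Psi_n(x/\sqrt n)$. Fix an even Schwartz function $h$ with $0\le\widehat h\le1$, $\widehat h=1$ on $[-c_T/2,c_T/2]$, and $\widehat h=0$ outside $[-c_T,c_T]$.

{\bf Step 1}: \emph{Bounded frequencies.} By \eqref{eq:lin}, Lemma \ref{lem:planch} and $q_n\lesssim n^{-1/2}$,
\[
\int_{|t|\le c_T}\big|\widehat F(t)-\varphi_n(t)\big|\frac{dt}{|t|}\lesssim vn^{-1/4}+v^2=o(n^{-a}).
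\]
With \eqref{eq:A} and Fourier inversion, this yields $\|F*h-G\|_\infty=o(n^{-a})$.

{\bf Step 2}: \emph{Large frequencies.} Let $F_K$ be the conditional distribution function of $S_n-V$ given $(\varepsilon_j)_{j\notin K}$, and put
\[
H=\int_{c_T/2\le|t|\le T}\big|\E_Ke^{\ic t(S_n-V)}\big|\,\ind(|t|W\le\gamma)\frac{dt}{|t|}.
\]
By \eqref{eq:sparse}, $\E H\le\ell_nn^{-p}$. Consider the random cutoff $b=\gamma/W$, which is constant under the conditioning.

If $b\ge T$, then \eqref{eq:inv} gives $\|(F_K-F_K*h)*k_T\|_\infty\le H$. If $b<T$, we apply \eqref{eq:smooth} and \eqref{eq:inv} with the cutoff $b$. Since $|(F_K*h)'|\le\|h\|_\infty$, this gives
\[
\|(F_K-F_K*h)*k_T\|_\infty\le\|F_K-F_K*h\|_\infty\lesssim H+W .
\]
Taking expectations,
\[
\|(F-F*h)*k_T\|_\infty\lesssim\E H+\E\,W\ind(W>\gamma/T)\lesssim\ell_nn^{-p}+T^{p-1}r\omega^p .
\]
The last term is at most $\ell_n\,n^{-a-\frac1{2(p-1)}+(p-1)\delta}=o(n^{-a})$.

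{\bf Step 3}: \emph{Conclusion.} Steps 1 and 2 show that $\|(F-G)*k_T\|_\infty=o(n^{-a})$. We have $|G'|\lesssim n^{-1/2}$ and $1/(T\sqrt n)=n^{-a-\delta}$, so \eqref{eq:smooth} gives $\|F-G\|_\infty=o(n^{-a})$. Finally, $\P(S_n\le x)$ lies between the two numbers $F(x\pm1/T)\pm\P(|V|>1/T)$, and
\[
\P(|V|>1/T)\lesssim(Tv)^p\le\ell_nn^{-a-1+p\delta}=o(n^{-a}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:esseen}]
{\bf (i)} $\Rightarrow$ {\bf (ii)}. Fix $t\ne0$ and $A\ge1$. Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $g(x)=e^{\ic t\sqrt nx}\chi(x/A)$. Since $\int|g'|\lesssim A\sqrt n$, {\bf (i)} implies $\int g\,d\Delta_n\to0$. Integration by parts gives $\int g\,d\Psi_n\to0$. Moreover, $|\varphi_n(t)-\E g(S_n/\sqrt n)|\lesssim A^{-2}$ by Chebyshev's inequality. Now let $A\to\infty$.

The implication {\bf (ii)} $\Rightarrow$ {\bf (iii)} is trivial.

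{\bf (iii)} $\Rightarrow$ {\bf (i)}. It suffices to show that, for every fixed $\tau>c_T$,
\begin{equation}\label{eq:compact}
\int_{c_T\le|t|\le\tau}|\varphi_n(t)|\,dt=o(n^{-1/2}).
\end{equation}
Indeed, taking $b=\tau\sqrt n$ then gives $\limsup_n\sqrt n\,\Cd_{T_n}\le1/\tau$, and Theorem \ref{thm:main} applies. By Lemma \ref{lem:rho}, the group $\mathcal R$ contains no $t$ with $0<|t|\le c_T$, so it is discrete. We split the integral into three parts, and allow constants to depend on $\tau$.

\emph{Away from $\mathcal R$.} On the compact set $\{|t|\le\tau,\ \dist(t,\mathcal R)\ge c_T\}$, we have $\rho_1\le1-2\gamma$ for some $\gamma>0$. Use Lemma \ref{lem:band} with $L=1$, $T=c_T$ and $r$ a large multiple of $\log n$. It shows that this set contributes at most $\ell_nn^{-3/4}$.

\emph{Near $t_0\in\mathcal R\setminus\{0\}$.} Let $\Gamma=t_0\pm[T,2T]$, where $T=\lambda/\sqrt n\le c_T$ and $\lambda\ge\lambda_0$ is large. By Lemma \ref{lem:rho}, $\rho_L\le1-2\gamma_0$ on $\Gamma$ for $L=L(T)\lesssim n/\lambda^2$. Choose $r$ of order $\log\lambda$ with $(1-\gamma_0)^r\le\lambda^{-2}$. Then $L/d\lesssim r/\lambda^2$, and for $p=3$,
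\[
v=r^{3/2}(L/d)^{1/2}\lesssim r^2/\lambda,\qquad r\omega^3=r(L/d)^{3/4}\lesssim r^2\lambda^{-3/2},\qquad q_n/T\lesssim1/\lambda .
\]
Lemma \ref{lem:band} gives $\sqrt n\int_\Gamma|\varphi_n|\lesssim(\log\lambda)^4\lambda^{-1/2}$. Summing over dyadic $\lambda$, the range $\lambda_0/\sqrt n\le|t-t_0|\le c_T$ contributes $O(\lambda_0^{-1/4}n^{-1/2})$.

\emph{At $t_0$.} By bounded convergence, and since $\lambda_0$ is arbitrary, it remains to show that $\varphi_n(t_0+\xi/\sqrt n)\to0$ for each fixed $\xi$. Let $I$ be $[1,n]$ with $\lfloor\sqrt n\rfloor$ points removed at each end. Let a star indicate resampling of the sites in $I$. As in the proof of Lemma \ref{lem:rho}, $t_0(D_I-D_I^*)\in2\pi\Z$ almost surely. Since $\nabla_IS_n=D_I-\nabla_IS_{[1,n]^c}$, Lemma \ref{lem:coup} {\bf (iii)} gives
\[
\|\nabla_Ie^{\ic t_0S_n}\|_2\le\|e^{\ic t_0(S_n-S_n^*)}-1\|_2\le2|t_0|\,\|\nabla_IS_{[1,n]^c}\|_2\to0 .
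\]
Lemma \ref{lem:coup} also gives $\|S_n-\E_{I^c}S_I\|_2=o(\sqrt n)$. The variables $\E_Ie^{\ic t_0S_n}$ and $\E_{I^c}S_I$ are independent. Hence
\[
\varphi_n(t_0+\xi/\sqrt n)=\varphi_n(t_0)\,\E\exp\big(\ic\xi\,\E_{I^c}S_I/\sqrt n\big)+o(1),
\]
which tends to zero by {\bf (iii)}. This proves \eqref{eq:compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\varepsilon_k=(\zeta_{k,l})_{l\ge0}$, with all $\zeta_{k,l}$ independent and standard normal. Let $H_\nu$ be the monic Hermite polynomial of degree $\nu$. Put $X_k^{(0)}=\sum_{l\ge0}2^{-l}\zeta_{k,l}$ and, for $i\ge1$,
\[
X_k^{(i)}=X_k^{(i-1)}+\frac{\delta_i}{\sqrt{m_i}}H_\nu(G_{k,i}),\qquad
G_{k,i}=\frac1{\sqrt{m_i}}\sum_{j=0}^{m_i-1}\zeta_{k-j,i},\qquad\delta_i=A_im_i^{-a}.
\]
The constants $A_i$ and the integers $m_1<m_2<\dots$ are chosen inductively below. The $i$-th added process has $\theta_{j,q}\le C_q\delta_i/m_i$ for $0\le j<m_i$, and $\theta_{j,q}=0$ otherwise. Given $A_i$, we can take $m_i$ so large that $\delta_i\max_{j<m_i}w_j\le2^{-i}$. Then $X=\lim_iX^{(i)}$ exists in every $L^q$, and $\sum_kw_k\theta_{k,q}<\infty$.

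All these processes contain the independent summand $\zeta_{k,0}$. Hence they satisfy {\bf (A3)} and \eqref{eq:cramer}, and $|\varphi_n(t)|\le e^{-nt^2/2}$. The last bound makes $\Cd_{T_n}$ exponentially small.

Suppose that $X^{(i-1)}$ has been fixed, and let $n=m_i$ tend to infinity with $A_i$ fixed. Write
\[
\frac{S_n(X^{(i)})}{\sqrt n}=Z+\delta_iU,\qquad Z=\frac{S_n(X^{(i-1)})}{\sqrt n},\qquad U=\frac1n\sum_{k=1}^nH_\nu(G_{k,i}).
\]
All moments of $Z$ and $U$ are bounded in $n$. The variable $Z$ is the sum of $2^{-i}n^{-1/2}\sum_{k=1}^n\zeta_{k,i}$ and a term independent of $(\zeta_{k,i})_k$. The first summand has covariance $2^{-i}k/n$ with $G_{k,i}$. For $g$ a polynomial or a test function, Gaussian integration by parts therefore gives
\[
\E\,Ug(Z)=c_n\,\E g^{(\nu)}(Z),\qquad c_n=\frac{2^{-i\nu}}n\sum_{k=1}^n\Big(\frac kn\Big)^\nu\to\frac{2^{-i\nu}}{\nu+1}.
\]
In particular, $\E\,UZ^j=0$ for $j<\nu$. So the first $\nu$ moments of $Z$ and $Z+\delta_iU$ differ by $O(\delta_i^2)$. By \eqref{eq:lip}, so do their Edgeworth expansions. On the other hand, for $g\in C_c^\infty(\R)$,
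\[
\E g(Z+\delta_iU)=\E g(Z)+\delta_ic_n\,\E g^{(\nu+1)}(Z)+O(\delta_i^2).
\]
The process $X^{(i-1)}$ has finite range, so Theorem \ref{thm:cramer} applies to it. In particular, $Z$ converges in law to a nondegenerate normal variable $Z_\infty$. If $\Delta_n^{(i)}$ is the error for $X^{(i)}$, we conclude that
\[
n^a\int g\,d\Delta_n^{(i)}\longrightarrow A_i\,\frac{2^{-i\nu}}{\nu+1}\,\E g^{(\nu+1)}(Z_\infty).
\]

Choose $g=g_i$ with $\int|g_i'|=1$ and $\E g_i^{(\nu+1)}(Z_\infty)\ne0$. Then choose $A_i$, and then $m_i$, so large that $m_i^a\big|\int g_i\,d\Delta_{m_i}^{(i)}\big|\ge2i$. For fixed $m_i$, this integral depends continuously on $X_0\in L^\nu$. If the later $m_l$ are taken large enough, it follows that the limit process satisfies
\[
m_i^a\sup_x|\Delta_{m_i}(x)|\ge m_i^a\Big|\int g_i\,d\Delta_{m_i}\Big|\ge i\qquad\text{for all }i.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

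\bibitem{cs} L.~H.~Y. Chen and Q.-M. Shao, Normal approximation for nonlinear statistics using a concentration inequality approach, \emph{Bernoulli} 13 (2007).

\bibitem{esseen} C.-G. Esseen, Fourier analysis of distribution functions, \emph{Acta Math.} 77 (1945).

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed., Wiley, 1971.

\bibitem{fl} K. Fernando and C. Liverani, Edgeworth expansions for weakly dependent random variables, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem{gh83} F. G\"otze and C. Hipp, Asymptotic expansions for sums of weakly dependent random vectors, \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).

\bibitem{gh89} F. G\"otze and C. Hipp, Asymptotic expansions for potential functions of i.i.d.\ random fields, \emph{Probab. Theory Related Fields} 82 (1989).

\bibitem{gh94} F. G\"otze and C. Hipp, Asymptotic distribution of statistics in time series, \emph{Ann. Statist.} 22 (1994).

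\bibitem{hp} L. Herv\'e and F. P\`ene, The Nagaev-Guivarc'h method via the Keller-Liverani theorem, \emph{Bull. Soc. Math. France} 138 (2010).

\bibitem{j16} M. Jirak, Berry-Esseen theorems under weak dependence, \emph{Ann. Probab.} 44 (2016).

\bibitem{j23} M. Jirak, A Berry-Esseen bound with (almost) sharp dependence conditions, \emph{Bernoulli} 29 (2023).

\bibitem{jvol} M. Jirak, Edgeworth expansions for volatility models, arXiv:2111.00529.

\bibitem{j26} M. Jirak, Optimal nonuniform Berry-Esseen bound with sharp weak dependence, arXiv:2612.00524.

\bibitem{jwz} M. Jirak, W.~B. Wu and O. Zhao, Sharp connections between Berry-Esseen characteristics and Edgeworth expansions for stationary processes, arXiv:2007.05717.

\bibitem{la93} S.~N. Lahiri, Refinements in asymptotic expansions for sums of weakly dependent random vectors, \emph{Ann. Probab.} 21 (1993).

\bibitem{la96} S.~N. Lahiri, Asymptotic expansions for sums of random vectors under polynomial mixing rates, \emph{Sankhy\=a Ser. A} 58 (1996).

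\bibitem{lxw} W. Liu, H. Xiao and W.~B. Wu, Probability and moment inequalities under dependence, \emph{Statist. Sinica} 23 (2013).

\bibitem{petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{tik} A.~N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, \emph{Theory Probab. Appl.} 25 (1980).

\bibitem{wu} W.~B. Wu, Nonlinear system theory: another look at dependence, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).

\end{thebibliography}

\end{document}
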